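# Casimir Effects from Weyl Anomaly in General Dimensions and Bounds on Boundary Central Charges

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine all non-integrable terms of the near-boundary stress tensor of a boundary conformal field theory (BCFT), at linear order in the curvature, in every dimension $d\ge4$. They are given by polynomials in a single differential operator, and the Weyl anomaly fixes these polynomials. For $d=5$ we also obtain the nonlinear terms at subleading order. In odd dimensions the Casimir coefficients are values and slopes of a function with a positive spectral representation. It follows that $(d-1)/2$ combinations of boundary central charges are moments of a positive measure. For $d=5$ this gives two inequalities among the central charges, and an upper bound on the dimension of the lightest spin-two operator in the boundary expansion of the stress tensor. Free scalars and holographic BCFT confirm the results.

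## 1 Introduction

A boundary changes the vacuum of a quantum field, and the resulting Casimir effect [1] depends on the shape of the boundary. Locally this dependence is carried by the renormalized stress tensor. On a $d$-dimensional manifold $M$ with boundary $P$ one has [2]

$$
\langle T_{ij}\rangle=x^{-d}T^{(d)}_{ij}+\dots+x^{-1}T^{(1)}_{ij}+o(x^{-1}), \tag{1.1}
$$

where $x$ is the proper distance to $P$ and the $T^{(m)}_{ij}$ are local geometric tensors. We call the displayed terms the singular part.

For a BCFT, conservation and tracelessness give $T^{(d)}=0$ and $T^{(d-1)}_{ab}=2\alpha_1\bar k_{ab}$. They fix $T^{(d-2)}$ up to the tangential tensor

$$
t_{ab}=\lceil\beta_1C_{axbx}+\beta_2\mathcal R_{ab}+\beta_3kk_{ab}+\beta_4k_a^ck_{cb}\rceil . \tag{1.2}
$$

Indices $a,b$ are tangential, and the metric is $dx^2+(h_{ab}-2xk_{ab}+\dots)dy^ady^b$. The Weyl tensor of $M$ is $C$, the Ricci tensor of $P$ is $\mathcal R$, and a bar or $\lceil\ \rceil$ denotes the traceless part.

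Miao and Chu [3] expressed $\alpha_1$ and the $\beta_i$ through central charges for $d=3,4$. In four dimensions, for instance, $\alpha_1=b_4/2$ and $\beta_1=b_4+c/2\pi^2$, where $c$ and $b_4$ are the charges of the $C^2$ and $C\bar k$ anomalies. Miao [4] extended the leading relation to all $d$ and tied $\alpha_1$ to the norm $C_D$ of the displacement operator; see also [5,6]. The five-dimensional anomaly was classified in [7,8], and [8] related one of its eight B-type charges to $C_D$.

Recently Diatlyk, Sun and Wang [9] found a sum rule over spin-two boundary operators that bounds the Euler charge of a 3d BCFT. Related work includes [6,10] and the three-point sum rule of [11]. To our knowledge, the subleading Casimir coefficients have not been related to the anomaly for $d>4$, and no inequality among different central charges of a 5d BCFT is known.

This paper has three main results.

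1. For every $d\ge4$, the whole singular part at linear order in the curvature is given by the closed formula (2.6), whose coefficients are central charges.
2. For $d=5$, all coefficients in (1.2), including the nonlinear ones, are given by (2.16).
3. For every odd $d\ge5$, the central charges obey the positive sum rules (3.6). For $d=5$ these imply the bounds (3.9) and (3.10).

As in [3], we assume the local expansion (1.1) and an effective action that is diffeomorphism invariant and Weyl invariant up to a c-number anomaly. We assume that there is no separately conserved stress tensor on $P$. For $d=4$ we also assume invariance under reflections along $P$. Section 3 uses in addition unitarity and a convergent boundary operator expansion with discrete spectrum.

## 2 Shape Dependence of Casimir Effects from Weyl Anomaly

Define the integrated anomaly by $\log Z=\dots+\mathcal A\log(1/\epsilon)$. We use the following result of [3]. The boundary term in the variation of $\mathcal A$ is

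$$
(\delta\mathcal A)_P=\Big(\frac12\int_{x\ge\epsilon}\sqrt g\,\langle T^{ij}\rangle\,\delta g_{ij}\Big)_{\log(1/\epsilon)} . \tag{2.1}
$$

### 2.1 General dimensions

Put $n=d-1$ and $g_{ij}=\delta_{ij}+H_{ij}$ on the half space, with $H$ smooth up to $x=0$. We work to first order in $H$, in the gauge

$$
H_{ii}=0,\qquad x\,\partial_iH_{ij}-d\,H_{xj}=O(x^d). \tag{2.2}
$$

A Weyl transformation achieves the first condition. For the second, consider a diffeomorphism $\xi_j=x^{m+1}v_j(y)$ with a compensating Weyl transformation. It changes $H_{xj}$ by a nonzero multiple of $x^mv_j$, and changes the left side of the condition by $(m-d)\delta H_{xj}+O(x^{m+1})$. The orders $m=0,\dots,n$ can therefore be removed in turn. The procedure is local, and its result is unique modulo $x^d$.

The gauge (2.2) says that $H_{ij}/x^2$ is transverse and traceless on the hyperbolic space with metric $\delta_{ij}/x^2$. The conformal group of the boundary acts on this space by isometries. Up to a constant, its quadratic Casimir operator is $\mathcal L=\hat\nabla^2+2$, where $\hat\nabla$ is the hyperbolic connection. In the gauge (2.2),

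$$
\mathcal LH_{ij}=\big(x^2\partial_k\partial_k-(d-2)x\partial_x\big)H_{ij}-2x(\partial_iH_{xj}+\partial_jH_{xi})+d(\delta_{ix}H_{xj}+\delta_{jx}H_{xi})+2\delta_{ij}H_{xx}. \tag{2.3}
$$

This operator preserves (2.2).

Consider first the helicity-two perturbations

$$
H_{xi}=0,\qquad H_{ab}=\varepsilon_{ab}\,\phi(x)e^{ip\cdot y},\qquad \varepsilon_{aa}=p_a\varepsilon_{ab}=0. \tag{2.4}
$$

On these, $\mathcal L$ acts on $\phi$ alone:

$$
\mathcal L\,x^s=\mu_sx^s-p^2x^{s+2},\qquad \mu_s=s(s-n). \tag{2.5}
$$

By rotational symmetry the response has the form $x^d\langle T_{ab}\rangle=\varepsilon_{ab}(R\phi)(x)e^{ip\cdot y}$. By locality, its singular part defines a linear map $R$ on polynomials in $x$ modulo $x^d$. This map involves only powers of $p^2$, so it preserves the even and the odd polynomials.

The anomalous term in the Weyl transformation of $T_{ij}$ is smooth at $x=0$. Hence the singular part is conformally covariant, and $R$ commutes with $\mathcal L$.

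For $p\neq0$, equation (2.5) shows that repeated action of $\mathcal L$ on $1$ generates all even polynomials, and repeated action on $x$ generates all odd ones. An operator that commutes with $\mathcal L$ is then a polynomial in $\mathcal L$ on each subspace. Call these polynomials $\Pi_\pm$. Rescaling $x$ shows that they do not depend on $p$.

Appendix A proves that a local covariant response is determined by its values on (2.4). For an arbitrary perturbation we therefore obtain

$$
\boxed{\ \langle T_{ij}\rangle=x^{-d}\big[\Pi_+(\mathcal L)H_++\Pi_-(\mathcal L)H_-\big]_{ij}+o(x^{-1})\ } \tag{2.6}
$$

Here $H_\pm$ are the parts of the Taylor series of $H$, in the gauge (2.2), that are even and odd under the reflection $x\to-x$.

Define $F_s=\Pi_\pm(\mu_s)$ for $s=0,\dots,n$, with the upper sign for even $s$. The perturbation $H_{ab}=x^s\varepsilon_{ab}$ then produces $\langle T_{ab}\rangle=F_sx^{s-d}\varepsilon_{ab}$. A constant $H$ is a change of coordinates, so $F_0=0$. Comparison with (1.2) gives

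$$
\alpha_1=-F_1,\qquad \beta_1=-\frac{d-2}{d-3}F_2 .
$$

Now we bring in the anomaly. Write a superposition of the modes (2.4) as $H_{ab}=\sum_sx^sH^{(s)}_{ab}(y)$. From (2.5),

$$
\Pi_\pm(\mathcal L)x^s=\sum_j(-p^2)^j\,\Pi_\pm[\mu_s,\mu_{s+2},\dots,\mu_{s+2j}]\,x^{s+2j},
$$

where square brackets denote divided differences. With $\partial^2=\partial_a\partial_a$, equation (2.1) becomes

$$
(\delta\mathcal A)_P=\frac12\sum_{s+s'+2j=n}\Pi_\pm[\mu_s,\mu_{s+2},\dots,\mu_{s+2j}]\int_P\delta H^{(s')}_{ab}\,(\partial^2)^jH^{(s)}_{ab}. \tag{2.7}
$$

The terms with $j=0$ identify every $F_s$ with a coefficient of the anomaly. Since $\mu_s=\mu_{n-s}$, the remaining analysis depends on the parity of $d$.

**Even dimensions.** The numbers $\mu_s$ with $s$ of a given parity are distinct, so the $F_s$ determine $\Pi_\pm$.

On helicity-two perturbations the bulk anomaly is $\frac\lambda4\int_MH_{ab}\Box^{d/2}H_{ab}$, up to total derivatives, with

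$$
\lambda=\frac{(d-1)\,\pi^{d/2}\,C_T}{2^d\,(d+1)\,\Gamma(\frac d2+1)\,\Gamma(d)} .
$$

Here $C_T$ is the coefficient of the bulk two-point function, in the normalization of [12]. To see this, note that the kernel $\frac12\langle TT\rangle$ acts on these perturbations as $\frac{d-1}{2(d+1)}C_T|X|^{-2d}$. The logarithmic divergence of $|X|^{-2d}$ is $2\pi^{d/2}\Box^{d/2}\delta(X)/[2^d\Gamma(\frac d2+1)\Gamma(d)]$. For $d=4$ one gets $\lambda=c/8\pi^2$.

At $p=0$, varying the bulk term leaves the boundary term

$$
-\frac\lambda4\sum_s(-1)^ss!\,(n-s)!\,H^{(s)}_{ab}\,\delta H^{(n-s)}_{ab}.
$$

Every other contribution to $(\delta\mathcal A)_P$ is the variation of a boundary functional, and is symmetric in $H$ and $\delta H$. Matching the antisymmetric parts in (2.7) gives

$$
F_{n-s}-F_s=(-1)^s\,s!\,(n-s)!\,\lambda . \tag{2.8}
$$

Thus the singular part is fixed by $C_T$ and the $d/2-1$ boundary charges $F_1,\dots,F_{d/2-1}$. In particular, the $1/x$ coefficient $F_n=n!\,\lambda$ is independent of the boundary condition.

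For $d=4$, the case $s=1$ of (2.8) is the relation $\beta_1=2\alpha_1+c/2\pi^2$ of [3]. The case $s=0$ completes the linear singular part:

$$
\langle T_{ij}\rangle=\frac1{x^4}\Big[\frac{b_4}4\mathcal LH+\frac c{8\pi^2}\big(\mathcal LH_++(3\mathcal L+6)H_-\big)\Big]_{ij}+o(x^{-1}). \tag{2.9}
$$

**Odd dimensions.** Put $l=n/2$. Now $s$ and $n-s$ have the same parity, so the even and odd sectors involve different values of $\mu$. We can replace $\Pi_\pm$ by a single polynomial $\Pi$ of degree at most $n$, defined modulo

$$
W(\mu)=\prod_{s=0}^n(\mu-\mu_s). \tag{2.10}
$$

The zeros $\mu_0,\dots,\mu_{l-1}$ of $W$ are double. So $\Pi$ is specified by the values $F_s$ and the slopes $\Pi'(\mu_s)$ for $s<l$.

The term $s'=s$ of (2.7) contains $\Pi'(\mu_s)$ with a nonzero coefficient. Its other ingredients are values of $\Pi$ and slopes at $\mu_{s''}$ with $s<s''<l$. Working down from $s=l-1$, the anomaly determines all the slopes. The singular part is thus fixed by $d-1$ boundary central charges.

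### 2.2 5d BCFT

In the basis of [7], the parity-even anomaly is

$$
\mathcal A=\mathcal N\Big(aE_4+\sum_{i=1}^8c_iI_i\Big),\qquad \mathcal N=\frac1{5760(4\pi)^2}.
$$

The Euler term $E_4$ is topological, and $I_1,I_2$ are quartic in $\bar k$. The others are the integrals over $P$ of

$$
\begin{aligned}
&I_3:\ C_{abcd}^2,\qquad I_4:\ C_{axbx}^2,\qquad I_5:\ \bar k^{ab}\bar k^{cd}C_{acbd},\qquad I_6:\ (\bar k^2)^{ab}C_{axbx},\qquad I_7:\ C_{xabc}^2,\\
&I_8:\ -\bar k^{ab}\nabla_xC_{axbx}+\tfrac12k\bar k^{ab}C_{axbx}+\tfrac29(\nabla^a\bar k_{ab})^2-2(\bar k^2)^{ab}\mathcal S_{ab}+\mathcal S^a_a\,{\rm Tr}\,\bar k^2,
\end{aligned}
$$

where $\mathcal S$ is the Schouten tensor of $P$.

On helicity-two perturbations, $\bar k=-\frac12H^{(1)}$ and $C_{axbx}=-\frac13\partial_x^2H_{ab}+\frac16\partial^2H_{ab}$. Put $Y=H^{(2)}-\frac14\partial^2H^{(0)}$. At quadratic order,

$$
\begin{aligned}
I_4&=\tfrac49\int Y^2,& I_3&=2I_4+\tfrac12\int(\partial^2H^{(0)})^2,\\
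I_7&=\tfrac12\int(\partial H^{(1)})^2,& I_8&=-\int H^{(1)}H^{(3)}-\tfrac1{12}\int(\partial H^{(1)})^2 .
\end{aligned} \tag{2.11}
$$

The numbers $\mu_0,\dots,\mu_4$ are $0,-3,-4,-3,0$. Using $\Pi(0)=0$, equation (2.7) integrates to

$$
\mathcal A=\int_P\Big[\frac{\Pi(-3)}2H^{(1)}H^{(3)}-\frac{\Pi'(-3)}4(\partial H^{(1)})^2+\frac{\Pi(-4)}4Y^2+\frac{\Pi'(0)}{16}(\partial^2H^{(0)})^2\Big]. \tag{2.12}
$$

Comparing with (2.11), we find

$$
\begin{aligned}
\Pi(-3)&=-2\mathcal Nc_8,&\Pi'(-3)&=\mathcal N\big(\tfrac13c_8-2c_7\big),\\
\Pi(-4)&=\tfrac{16}9\mathcal N(c_4+2c_3),&\Pi'(0)&=8\mathcal Nc_3 .
\end{aligned} \tag{2.13}
$$

Together with $\Pi(0)=0$, these fix the quartic $\Pi$, and hence all four singular orders at the linear level.

Next we turn to the nonlinear terms in (1.2). Weyl covariance imposes two constraints for any $d\ge4$. A Weyl factor $e^{2\omega(y)}$ shifts $\lceil\mathcal R_{ab}\rceil$ by a multiple of $\lceil\partial_a\partial_b\omega\rceil$, which nothing else can cancel.

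The factor $e^{2\omega_1x}$ sends $x\to x+\frac12\omega_1x^2$, $k^a_b\to k^a_b-\omega_1\delta^a_b$ and $T^a_b\to(1-d\,\omega_1x)T^a_b$. It therefore shifts $t_{ab}$ by $-(d+1)\alpha_1\omega_1\bar k_{ab}$. The two constraints are

$$
\beta_2=0,\qquad (d-1)\beta_3+2\beta_4=(d+1)\alpha_1 . \tag{2.14}
$$

To find $\beta_4$, take

$$
ds^2=dx^2+\sum_{a=1}^4e^{H_a(x)}dy_a^2,\qquad \sum_aH_a=0. \tag{2.15}
$$

Define $\kappa_a=-H_a'/2$ and $Q_a=\kappa_a^2-\frac14\sum_b\kappa_b^2$. In an orthonormal frame,

$$
e_a\equiv C_{axax}=\tfrac23\kappa_a'-Q_a,\qquad C_{abab}=-\tfrac12(e_a+e_b)+U_{ab},
$$

where $U_{ab}$ does not contain $\kappa'$ and $\sum_{b\ne a}U_{ab}=0$. Up to terms without $\kappa'$, the densities of the invariants are

$$
I_3=2I_4=2\sum e_a^2,\qquad I_5=I_6=\sum Q_ae_a,\qquad I_7=0,\qquad I_8=2\sum Q_a\kappa'_a .
$$

The traceless variation $\delta H_a=x^2\eta_a$ changes only $\kappa_a'(0)$, by $-\eta_a$. It gives

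$$
\delta\mathcal A=-\mathcal N\int_P\sum_a\eta_a\Big[\tfrac43(c_4+2c_3)e_a+\big(\tfrac23(c_5+c_6)+2c_8\big)Q_a\Big].
$$

By (2.1) this equals $\frac12\int_P\sum_a\eta_a(\beta_1e_a+\beta_4Q_a)$. With (2.13) and (2.14), we obtain

$$
\boxed{\begin{aligned}
&\alpha_1=2\mathcal Nc_8,\qquad \beta_1=-\tfrac83\mathcal N(c_4+2c_3),\qquad\beta_2=0,\\
&\beta_3=\mathcal N\big(\tfrac23(c_5+c_6)+5c_8\big),\qquad \beta_4=-\mathcal N\big(\tfrac43(c_5+c_6)+4c_8\big).
\end{aligned}} \tag{2.16}
$$

## 3 Sum Rules and Bounds for Central Charges

Let $d=2l+1\ge5$. We now compute the same response $R$ from the stress tensor two-point function.

There is no bulk anomaly. On sources supported away from $P$, the operator $R$ therefore commutes with the isometries of hyperbolic space. An invariant operator on transverse traceless tensors is a function of their Laplacian [13,14], so $R=f(\mathcal L)$. The number $f(\mu)$ is the eigenvalue of $R$ on $\phi=x^s$ at $p=0$, where ${\rm Re}\,s=n/2$ and $\mu=s(s-n)$.

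The boundary expansion of the stress tensor contains primaries of spin at most two [12,15]. In the traceless part of $T_{ab}$, scalars, vectors and all descendants appear as tangential derivatives. They drop out at $p=0$, which leaves

$$
\lceil T_{ab}\rceil\simeq\sum_\tau B_\tau\,x^{\Delta_\tau-d}\,\tau_{ab}.
$$

We normalize the spin-two primaries by $\langle\tau_{ab}(y)\tau_{cd}(0)\rangle=\mathcal I_{ab,cd}/y^{2\Delta_\tau}$. Here $\mathcal I$ is the symmetric traceless part of $I_{ac}I_{bd}$, with $I_{ab}=\delta_{ab}-2y_ay_b/y^2$.

Unitarity makes $B_\tau$ real and gives $\Delta_\tau\ge n$. Equality would mean a conserved boundary stress tensor, which we have excluded. Let $\Delta_*>n$ be the smallest dimension with $B_\tau\ne0$, and put

$$
\nu_\tau=\Delta_\tau-\tfrac n2,\qquad \mu_\tau=\Delta_\tau(\Delta_\tau-n)>0 .
$$

The correlator $\langle\tau_{ab}(y)T_{cd}(x',0)\rangle$ is $B_\tau x'^{\Delta_\tau-d}$ times $\langle\tau\tau\rangle$, with $y^2$ replaced by $y^2+x'^2$ in all denominators. Contract it with $\varepsilon_{ab}\varepsilon_{cd}$ and integrate over $y$. After integration by parts, the tensor structure gives the factor

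$$
1-\frac2{\Delta_\tau}+\frac2{\Delta_\tau(\Delta_\tau+1)}=\frac{\Delta_\tau-1}{\Delta_\tau+1}.
$$

Inserting the result in $\delta\langle T\rangle=\frac12\int\langle TT\rangle H$, we find at $p=0$

$$
(R\phi)(x)=\int du\,e^{-nu/2}\,\mathcal K(u)\,\phi(xe^u),\qquad \mathcal K(u)=\sum_\tau\frac{r_\tau}{2\nu_\tau}e^{-\nu_\tau|u|}\quad(u\ne0), \tag{3.1}
$$

$$
r_\tau=\frac{\pi^{n/2}\,\Gamma(\nu_\tau+1)}{\Gamma(\Delta_\tau)}\,\frac{\Delta_\tau-1}{\Delta_\tau+1}\,B_\tau^2\ \ge0 . \tag{3.2}
$$

Each term of (3.1) is the kernel of $r_\tau(\mu_\tau-\mathcal L)^{-1}$.

At short distance $\langle TT\rangle$ grows as $|X|^{-2d}$, and its contact terms contain at most $d$ derivatives. Hence

$$
\mathcal K(u)=O(|u|^{-d-1}),\qquad f(\mu)=o(|\mu|^{l+1})\quad\text{as }\mu\to-\infty. \tag{3.3}
$$

Taking $u=1/\Lambda$ and using $r_\tau\ge0$ gives $\sum_{\nu_\tau\le\Lambda}r_\tau=O(\Lambda^{d+2})$. Define the weights

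$$
w_\tau=\frac{r_\tau}{W(\mu_\tau)}=\frac{r_\tau}{[\Delta_\tau(\Delta_\tau-1)\cdots(\Delta_\tau-n)]^2}\ \ge0 .
$$

The growth estimate shows that $\sum_\tau w_\tau\mu_\tau^j$ converges for $j\le l-1$.

The function $w_\tau W(\mu)/(\mu_\tau-\mu)$ differs from $r_\tau/(\mu_\tau-\mu)$ by a polynomial. Its sum over $\tau$ therefore has the kernel (3.1) away from $u=0$. The remaining distribution is even and supported at $u=0$, so its transform is a polynomial $\tilde\Pi(\mu)$. Thus

$$
f(\mu)=\tilde\Pi(\mu)+W(\mu)\sum_\tau\frac{w_\tau}{\mu_\tau-\mu}. \tag{3.4}
$$

By (3.3), $\tilde\Pi$ has degree at most $n$.

We now show that $\tilde\Pi$ is the polynomial $\Pi$ of Section 2. For $p\neq0$, the kernel of $(\mu_\tau-\mathcal L)^{-1}$ with respect to $dx'/x'^d$ is

$$
(xx')^{n/2}I_{\nu_\tau}(|p|x_<)K_{\nu_\tau}(|p|x_>).
$$

It is positive and bounded by its value at $p=0$.

Let $\phi$ be smooth up to $x=0$ and vanish at large $x$. If we cut it off at $x'\sim\eta$, the cutoff region contributes $O(\eta^{\Delta_*-n})$, which vanishes as $\eta\to0$. There is no further term localized on $P$, since it would require a spin-two primary of dimension at most $n$. So $R\phi=f(\mathcal L)\phi$ holds for such $\phi$ as well.

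Each factor $\mathcal L-\mu_s$ removes the power $x^s$, so $W(\mathcal L)\phi=O(x^d)$. Choose $\gamma$ with $n<\gamma<\min(\Delta_*,d)$. Then $|W(\mathcal L)\phi|\le Ax^\gamma$ for some constant $A$, and the bound on the kernel gives

$$
|R\phi-\tilde\Pi(\mathcal L)\phi|\le A\,x^\gamma\sum_\tau\frac{w_\tau}{\mu_\tau-\gamma(\gamma-n)}. \tag{3.5}
$$

The sum converges and $\gamma>n$. Hence $\tilde\Pi=\Pi$. In other words, the Casimir coefficients are the values and slopes of $f$ at the zeros of $W$.

Divide (3.4) by $W$ and let $\mu\to-\infty$. By (3.3), $f/W=o(|\mu|^{-l})$. Comparing the coefficients of $\mu^{-1},\dots,\mu^{-l}$ gives

$$
\boxed{\ M_j\equiv\oint\frac{d\mu}{2\pi i}\,\frac{\mu^j\,\Pi(\mu)}{W(\mu)}=\sum_\tau w_\tau\,\mu_\tau^{\,j},\qquad j=0,\dots,\frac{d-3}2\ } \tag{3.6}
$$

The contour encloses all zeros of $W$. By (2.7), each $M_j$ is an explicit linear combination of central charges.

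Since $C_T>0$, the kernel $\mathcal K$ is unbounded at $u=0$, so infinitely many weights are nonzero. As in other moment problems [16], the Hankel matrices $(M_{i+j})$ and $(M_{i+j+1})$ built from the available moments are positive definite. In particular,

$$
M_j>0,\qquad M_{j-1}M_{j+1}>M_j^2,\qquad \Delta_*(\Delta_*-n)<\frac{M_{j+1}}{M_j}. \tag{3.7}
$$

If one formally sets $d=3$, only $M_0$ survives, and $w_\tau$ becomes the weight in the sum rule (VI.7) of [9]. The quadratic inequalities first appear for $d=7$.

For $d=5$ we have $W=\mu^2(\mu+3)^2(\mu+4)$, and the residues give

$$
\begin{aligned}
M_0&=\tfrac1{16}\Pi(-4)+\tfrac19\Pi'(-3)-\tfrac1{27}\Pi(-3)+\tfrac1{36}\Pi'(0),\\
M_1&=-\tfrac14\Pi(-4)-\tfrac13\Pi'(-3)+\tfrac29\Pi(-3).
\end{aligned} \tag{3.8}
$$

Substituting (2.13), we obtain

$$
\boxed{\ \frac{9M_0}{\mathcal N}=4c_3+c_4-2c_7+c_8>0,\qquad \frac{9M_1}{\mathcal N}=-8c_3-4c_4+6c_7-5c_8>0\ } \tag{3.9}
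$$

$$
\boxed{\ \Delta_*(\Delta_*-4)<\frac{-8c_3-4c_4+6c_7-5c_8}{4c_3+c_4-2c_7+c_8}\ } \tag{3.10}
$$

A decoupled unitary 4d CFT on $P$ adds a positive multiple of $I_3-2I_4$ to the quadratic anomaly. This raises $M_0$ and leaves $M_1$ unchanged, so (3.9) also holds in its presence.

## 4 Free and Holographic BCFT

We first test the results on the 5d conformal scalar. Table 1 lists its central charges, computed from the heat kernel in [7]. Table 2 lists what (2.16), (3.9) and (3.10) then predict.

**Table 1.** Central charges of the 5d free scalar [7].

| | $c_3$ | $c_4$ | $c_5$ | $c_6$ | $c_7$ | $c_8$ |
|---|---|---|---|---|---|---|
| Dirichlet | $-\frac{81}8$ | $-\frac{27}2$ | $-\frac98$ | $\frac{819}8$ | $-\frac{615}{16}$ | $-\frac{45}2$ |
| Robin | $\frac{81}8$ | $\frac{27}2$ | $\frac{189}8$ | $\frac{441}8$ | $\frac{195}{16}$ | $-\frac{45}2$ |

**Table 2.** Casimir coefficients and moments in units of $\mathcal N$, and the bound on $\Delta_*$.

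| | $\alpha_1$ | $\beta_1$ | $\beta_3$ | $\beta_4$ | $M_0$ | $M_1$ | bound |
|---|---|---|---|---|---|---|---|
| Dirichlet | $-45$ | $90$ | $-45$ | $-45$ | $\frac1{24}$ | $\frac{15}8$ | $\Delta_*<9$ |
| Robin | $-45$ | $-90$ | $-60$ | $-15$ | $\frac{19}{24}$ | $\frac{45}8$ | $\Delta_*<2+\sqrt{211/19}$ |

The value of $\alpha_1$ agrees with [4]. Appendix B confirms the Dirichlet values of $\alpha_1,\beta_1,\beta_4$ by a direct calculation.

To test the sum rules, use the propagator $G_q=(e^{-q|x-x'|}+\chi e^{-q(x+x')})/2q$, with $\chi=-1$ for Dirichlet and $\chi=1$ for Robin conditions. Wick's theorem gives, with $\zeta=x_</x_>$,

$$
\int d^4y\,\langle T_{12}T_{12}\rangle=2\int\frac{d^4q}{(2\pi)^4}\,q_1^2q_2^2\,G_q^2=\frac{450\,\mathcal N}{x_>^6}\Big[\frac1{(1-\zeta)^6}+\frac1{(1+\zeta)^6}+2\chi\Big]. \tag{4.1}
$$

Expanding in $\zeta$ and comparing with (3.1), we find the spectrum $\Delta_\tau=5,7,9,\dots$ with weights

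$$
w_\tau=\frac{15\,\mathcal N\,(1+\chi\,\delta_{\Delta_\tau,5})}{\mu_\tau(\mu_\tau+3)} .
$$

The sums telescope, since $\sum1/\mu_\tau=\frac13$ and $\sum1/(\mu_\tau+3)=\frac14$. They give

$$
\sum_\tau w_\tau=\mathcal N\Big(\frac5{12}+\frac38\chi\Big),\qquad \sum_\tau w_\tau\mu_\tau=\mathcal N\Big(\frac{15}4+\frac{15}8\chi\Big). \tag{4.2}
$$

All four numbers agree exactly with Table 2. The actual gaps are $\Delta_*=7$ for Dirichlet and $\Delta_*=5$ for Robin conditions. In the second case the bound, about $5.33$, is close to the true value.

Now consider Takayanagi's holographic model [17], with $16\pi G_N=1$ and unit AdS radius. Let $\theta\in(0,\pi)$ be the angle between $M$ and the brane, and write $S=\sin\theta$, $K=\cos\theta$ and $D=\theta-SK$. Appendix C derives, for $d=5$ and $\mu=\nu^2-4$,

$$
f=-\frac{\nu(\nu^2-1)(\nu^2-4)}9\;\frac{K\cos\nu\theta+\nu S\sin\nu\theta}{K\sin\nu\theta-\nu S\cos\nu\theta}. \tag{4.3}
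$$

Evaluating $f$ and its slopes at $\nu=0,1,2$ and using (2.13) gives Table 3. The value of $c_8$ corresponds to the known $\alpha_1$ [4]. Several combinations of the charges of this model were computed by other methods in [8].

**Table 3.** Central charges of 5d holographic BCFT.

| $\mathcal Nc_3$ | $\mathcal N(c_4+2c_3)$ | $\mathcal Nc_7$ | $\mathcal Nc_8$ |
|---|---|---|---|
| $-\dfrac{\cot\theta\,(3+\cot^2\theta)}{24}$ | $\dfrac K{4(S-\theta K)}$ | $\dfrac{S^3K}{6D^2}-\dfrac7{36D}$ | $-\dfrac1{3D}$ |

The moments are

$$
\begin{aligned}
9M_0&=\frac K{4(S-\theta K)}+\frac1{18D}-\frac{S^3K}{3D^2}-\frac{\cot\theta\,(3+\cot^2\theta)}{12},\\
9M_1&=-\frac K{S-\theta K}+\frac1{2D}+\frac{S^3K}{D^2}.
\end{aligned} \tag{4.4}
$$

At $\theta=\pi/2$ these are $M_0=1/(81\pi)$ and $M_1=1/(9\pi)$. The poles of (4.3) then lie at $\Delta_\tau=5,7,\dots$, with $w_\tau=4/[9\pi\mu_\tau(\mu_\tau+3)]$. Their sums reproduce both values.

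As $\theta\to0$, the individual charges grow as $\theta^{-3}$, but the large terms cancel in (4.4). One finds $M_1=4\theta/175+O(\theta^3)$ and $M_0=O(\theta^3)$. As $\theta\to\pi$, one finds $M_1\to1/(6\pi)$ and $M_0\to+\infty$. The ratio $M_1/M_0$ therefore takes every positive value in this family. Within any class of theories that includes these models, neither inequality in (3.9) can be strengthened by subtracting a positive multiple of the other.

Finally, we test (2.8) in every even dimension. In Poincaré coordinates, the perturbation $\phi=(x^2+z^2)^{n/2}$ solves the bulk equation and the Neumann condition for every $\theta$. Its $z^d$ coefficient gives

$$
F_n=d\binom{n/2}{d/2}=\frac{4\,n!}{2^d\,\Gamma(d/2)^2}.
$$

This equals $n!\,\lambda$ for the holographic value $C_T=2\Gamma(d+2)/[(d-1)\pi^{d/2}\Gamma(d/2)]$.

## 5 Conclusions and Discussions

We have extended the relation between Casimir coefficients and central charges to every $d\ge4$ and to all non-integrable orders, at the linear level in the curvature. In five dimensions we have also found the full nonlinear relation at the first two orders. In odd dimensions unitarity constrains these coefficients, and through them the anomaly. The resulting bounds also show that the anomaly limits the boundary spectrum.

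The order $1/x$ is the last one at which universality can be expected. If $\Delta_*<d$, the remainder in (1.1) contains a term $x^{\Delta_*-d}\langle\tau_{ab}\rangle$. This term is divergent but integrable, and is in general nonlocal.

Two questions remain open. We have not computed the nonlinear terms beyond subleading order. Our argument also gives no inequality in even dimensions. There the Casimir coefficients supply only $d/2$ values of the spectral function, which are too few to eliminate its contact terms.

## Appendix A Extension from Helicity Two

The argument is a version of the uniqueness of conformally covariant differential operators; compare [18].

Suppose that the two sides of (2.6) have different singular parts. Let $x^{m-d}X_{ij}[H]$, with $0\le m\le n$, be the leading term of their difference.

Both sides are conserved and traceless to this order. Conservation gives $(m-d)X_{xj}=0$, so $X$ is tangential and traceless. It is linear and local in $H$, and it transforms as a boundary primary of weight $m$. It is invariant under Weyl transformations and under diffeomorphisms that fix $P$ pointwise. By construction it vanishes on helicity-two perturbations.

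Let $j\le m$ be the largest integer such that $X[H]\ne0$ for some $H=O(x^j)$. On such $H$, gauge transformations remove the normal components and the trace at order $x^j$. So $X$ depends only on the traceless tangential coefficient $\psi_{ab}(y)$ of $x^j$, which is a primary of weight $j$. Hence

$$
X=\mathcal D(\partial)\psi ,
$$

where $\mathcal D\neq0$ is conformally covariant and homogeneous of degree $m-j$, and annihilates every divergence-free $\psi$.

If $j=m$, then $\mathcal D$ is a constant matrix. The polarizations (2.4), as $p$ varies, span all traceless symmetric tensors. So $\mathcal D=0$, a contradiction. We may therefore assume $j<m\le n$.

A special conformal transformation with parameter $b$ acts as

$$
\delta_b\psi_{ac}=\big(2\,b\!\cdot\!y\;y\!\cdot\!\partial-y^2\,b\!\cdot\!\partial+2j\,b\!\cdot\!y\big)\psi_{ac}+2(b_ay_e-b_ey_a)\psi_{ec}+2(b_cy_e-b_ey_c)\psi_{ae}.
$$

Direct differentiation gives

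$$
\begin{aligned}
\partial_a\delta_b\psi_{ac}&=2(j-n)\,b_a\psi_{ac}&&\text{if }\partial_a\psi_{ac}=0,\\
\partial_a\partial_c\delta_b\psi_{ac}&=4(j+1-n)\,b_a\partial_c\psi_{ac}&&\text{if }\partial_a\partial_c\psi_{ac}=0 .
\end{aligned} \tag{A.1}
$$

By covariance, $\mathcal D\psi=0$ implies $\mathcal D\,\delta_b\psi=0$. We apply this to wave packets and work at a fixed momentum $p\neq0$.

As $b$ and the divergence-free $\psi$ vary, $b_a\psi_{ac}$ spans all vectors orthogonal to $p$. Since $j\ne n$, the first line of (A.1) shows that $\mathcal D(p)$ annihilates every $\psi$ with $p_ap_c\psi_{ac}=0$.

The polynomial $\mathcal D(p)\psi$ is then divisible by $p_ap_c\psi_{ac}$. This requires $m-j\ge2$, so $j\neq n-1$. The second line of (A.1) now produces an element of the kernel with $p_ap_c\psi_{ac}\ne0$. Thus $\mathcal D(p)=0$, which is again a contradiction. This proves (2.6).

## Appendix B The Dirichlet Scalar

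The metric (2.15) has $\sqrt g=1$. A mode with tangential momentum $q$ obeys $-\varphi''+\omega^2\varphi=0$, where

$$
\omega^2=\sum_ae^{-H_a}q_a^2+\xi R,\qquad \xi=\tfrac3{16},
$$

and $R$ here denotes the scalar curvature. At coincident points, the boundary part of the Green function is

$$
G=-\frac{e^{-2\int_0^x\Omega}}{2\Omega},\qquad \Omega=\omega-\frac{3\omega'^2}{8\omega^3}+\frac{\omega''}{4\omega^2}+\dots
$$

Put $U=\sum\kappa_a\hat q_a^2$ and $V=\sum(\kappa_a^2+\frac12\kappa_a')\hat q_a^2$, evaluated at $x=0$, with $\hat q=q/|q|$. To second order in derivatives,

$$
G=-\frac{e^{-2qx}}{2q}\Big[1-U(x+qx^2)+U^2\Big(\frac5{8q^2}+\frac{5x}{4q}+\frac{3x^2}2+\frac{4qx^3}3+\frac{q^2x^4}2\Big)-V\Big(\frac1{2q^2}+\frac xq+x^2+\frac{2qx^3}3\Big)\Big].
$$

We have dropped the isotropic $\xi R$ term, which does not affect the traceless part at this order. That part is

$$
\lceil T^a_a\rceil=\Big\lceil\int\frac{d^4q}{(2\pi)^4}\big(e^{-H_a}q_a^2+\xi\kappa_a(x)\partial_x+\xi\kappa_a'\big)G\Big\rceil\qquad(\text{no sum on }a).
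$$

The angular average of $\hat q_a^2$ is $\frac14$. The traceless parts of the averages of $\hat q_a^2U$, $\hat q_a^2U^2$ and $\hat q_a^2V$ are $\frac1{12}\kappa_a$, $\frac1{24}Q_a$ and $\frac1{12}(Q_a+\frac12\kappa_a')$. The radial integrals give

$$
\lceil T^a_a\rceil=\mathcal N\Big(-\frac{90\,\kappa_a}{x^4}+\frac{60\,\kappa_a'-135\,Q_a}{x^3}\Big)+\dots
$$

Comparing with $2\alpha_1\kappa_a/x^4+(\beta_1e_a+\beta_4Q_a)/x^3$, we find $(\alpha_1,\beta_1,\beta_4)=(-45,90,-45)\,\mathcal N$, as in Table 2.

## Appendix C Solutions to Holographic BCFT

Write $x=\varrho\cos\vartheta$ and $z=\varrho\sin\vartheta$, with the brane at $\vartheta=\theta$. For $d=5$, the perturbation $\phi=\varrho^{2+\nu}h(\vartheta)$ satisfies the linearized Einstein equation and the Neumann condition if

$$
h''-4\cot\vartheta\,h'+\mu h=0,\qquad h'(\theta)=0,\qquad h(0)=1 .
$$

Two independent solutions of the differential equation are the real and imaginary parts of

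$$
h_0=\big[3\cos^2\vartheta+(1-\nu^2)\sin^2\vartheta-3i\nu\sin\vartheta\cos\vartheta\big]e^{i\nu\vartheta},
$$

whose derivative is

$$
h_0'=\mu\sin\vartheta\,(\cos\vartheta-i\nu\sin\vartheta)\,e^{i\nu\vartheta}.
$$

The real part is even in $\vartheta$ and equals $3$ at $\vartheta=0$. The imaginary part starts as $\frac1{15}\mu\nu(\nu^2-1)\vartheta^5$. The boundary conditions select

$$
h=\frac13\Big({\rm Re}\,h_0-\frac{{\rm Re}\,h_0'(\theta)}{{\rm Im}\,h_0'(\theta)}\,{\rm Im}\,h_0\Big).
$$

The holographic stress tensor is five times the coefficient of $z^5$ in $\phi$ [19]. Only ${\rm Im}\,h_0$ contributes to this coefficient, and the result is (4.3).
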